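\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Linking and higher codimensional obstruction]{Large scale linking and higher codimensional obstruction to positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of S.~He's paper \cite{He24} excludes positive scalar curvature on a closed manifold $Y$ of dimension at most $7$ which is aspherical relative to an enlargeable submanifold $X$ of codimension $3$ or $4$, under assumptions on the normal bundle and the Hurewicz map. The argument given there treats $\pi_1(X)$ as a normal subgroup of $\pi_1(Y)$, and we show that its central width estimate is false in general. We give a short proof of the theorem when $\pi_1(X)$ is normal, and also when $\pi_2(X)=0$, without the two assumptions above. The proof uses only closed $\mu$-bubbles, and a Rips complex replaces slice and dice. We do not prove the remaining case, but reduce it to a question in group cohomology.
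\end{abstract}

\maketitle

\section{Introduction}

A submanifold can prevent its ambient manifold from carrying a metric of positive scalar curvature (PSC). Schoen and Yau \cite{SY79} discovered this for incompressible surfaces in $3$-manifolds. In codimension $2$ one must also control $\pi_2$, as the product $X\times S^2$ shows. Obstructions under the condition $\pi_2(Y,X)=0$ were found by Hanke--Pape--Schick \cite{HPS15} and Cecchini--R\"ade--Zeidler \cite{CRZ23}. For higher codimension, He proposed the following condition.

\begin{definition}[\cite{He24}]
Let $X^n$ be a submanifold of $Y^{n+k}$. Then $Y$ is \emph{aspherical relative to} $X$ if $\pi_i(Y,X)=0$ for all $i\ge2$, and \emph{weakly aspherical relative to} $X$ if this holds for $2\le i\le k$.
\end{definition}

Throughout, $X^n\subset Y^{n+k}$ are closed and connected, and
\[
n\ge 1,\qquad k\in\{3,4\},\qquad n+k\le 7 .
\]
The main theorem of \cite{He24} is the following. For $X=S^1$ it is the theorem of Chodosh--Li \cite{CL24} and Gromov \cite{Gro20} on aspherical $4$- and $5$-manifolds.

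\begin{statement}[{\cite[Theorem 1.9]{He24}}]\label{st:He}
Let $Y$ be aspherical relative to an enlargeable submanifold $X$ with trivial normal bundle. If $k=4$, assume that the Hurewicz map $\pi_2(X)\to H_2(X)$ is zero. Then $Y$ has no PSC metric.
\end{statement}

The proof in \cite{He24} takes place in the covering of $Y$ with fundamental group $\pi_1(X)$. It uses that the deck group acts cocompactly (Lemma 2.4 there), and that the preimage of $X$ consists of copies of $X$ (Section 4.1 there). Both facts hold when $\pi_1(X)$ is normal in $\pi_1(Y)$, but not in general. The width estimate deduced from them, \cite[Theorem 4.4]{He24}, fails for a pair satisfying all hypotheses of Statement \ref{st:He}; see Example \ref{ex}. Our main result covers the normal case, and a second case in which no normality is needed.

\begin{theorem}\label{thm1}
Let $Y$ be aspherical relative to an enlargeable submanifold $X$. Suppose that one of the following holds:
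\begin{enumerate}
\item[(a)] $\pi_1(X)$ is normal in $\pi_1(Y)$, or in a subgroup of finite index;
\item[(b)] $\pi_2(X)=0$.
\end{enumerate}
Then $Y$ has no PSC metric.
\end{theorem}

Nothing is assumed on the normal bundle or the Hurewicz map, and (b) is automatic for $n\le2$. Nevertheless, \emph{Theorem \ref{thm1} falls short of Statement \ref{st:He}}. The case left open is that $\pi_2(X)\neq0$ and the normalizer of $\pi_1(X)$ has infinite index. We know neither a proof nor a counterexample in that case. Theorem \ref{thm:criterion} reduces it to a cohomological condition which does not involve curvature.

In case (b) we also obtain the weak version, corresponding to \cite[Theorem 1.10]{He24}.

\begin{theorem}\label{thm2}
Let $Y$ be weakly aspherical relative to $X$, with $\pi_2(X)=0$. If $X$ is oriented and has a map of non-zero degree to a closed, oriented, aspherical, enlargeable manifold, then $Y$ has no PSC metric.
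\end{theorem}

The next two applications correspond to Corollaries 1.14 and 1.12 of \cite{He24}. The first includes the aspherical theorem in dimensions $4$ and $5$, which we reprove and do not use.

\begin{corollary}\label{cor1}
If $\pi_2(Y)=\dots=\pi_k(Y)=0$ and $X$ is aspherical, enlargeable and $\pi_1$-injective, then $Y$ has no PSC metric.
\end{corollary}

\begin{corollary}\label{cor2}
Let $Y$ be a fiber bundle with closed connected enlargeable fiber over a closed aspherical manifold of dimension $3$, $4$ or $5$. If $\dim Y\le7$, then $Y$ has no PSC metric.
\end{corollary}

The strategy is that of \cite{CL24,Gro20,He24}. Positive scalar curvature yields a closed, positively curved $\Gamma^{k-1}$ which is far from $X$ and links it, and one shows that no such $\Gamma$ can link $X$. We simplify this in three places.

First, $\Gamma$ is obtained by repeating one lemma on closed $\mu$-bubbles, cutting along equators of spheres. This removes the cubical regions, the free boundary problems, the torus warping and the obstruction theory used in \cite{He24}.

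Second, we do not slice and dice $\Gamma$. The same lemma shows that the universal covering of $\Gamma$ has uniformly thin triangles. So at a universal scale $\Gamma$ has the homology of its fundamental group, and its rational fundamental class dies at that scale.

Third, we never fill cycles in a covering of $Y$. We evaluate a group cochain on them instead. This replaces the filling lemma and the width estimate, and it makes the Hurewicz assumption unnecessary.

The ingredients have earlier sources. The $\mu$-bubbles are Gromov's \cite{Gro23}, in the weighted form of \cite{CL24}. The weighted scalar curvature is Perelman's \cite{Per02}; see \cite{BZ26} for its use in dimension descent. That the universal covering of a PSC $3$-manifold resembles a tree goes back to \cite[\S10]{GL83}; see also \cite{Gro23,CLL23}. Extending a Thom class to the fundamental group is the idea behind the transfer maps of \cite{Eng18,NSZ21,Kub21}.

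Recently OpenAI \cite{OAI26} announced that every closed oriented PSC manifold is rationally inessential; see also \cite{MWXYZ26}, where Rips complexes appear too. We do not use these much deeper results. To apply them to the open case of Statement \ref{st:He}, one would still have to show that $Y$ is rationally essential.

Section 2 contains the geometric lemmas and Section 3 the topological ones. Theorem \ref{thm1} is proved in Section 4, Theorem \ref{thm2} in Section 5, and the corollaries in Section 6.

\section{Preliminary}

Homology and cohomology have rational coefficients unless others are shown. A hat denotes a universal covering.

\subsection{Enlargeable manifolds}

\begin{definition}[\cite{GL83}, without the spin condition]
A closed connected Riemannian manifold $Z^n$ is \emph{enlargeable} if for every $\epsilon>0$ some oriented connected covering of $Z$ has a smooth $\epsilon$-Lipschitz map to the unit sphere $S^n$ which is constant outside a compact set and has non-zero degree.
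\end{definition}

An enlargeable manifold has infinite fundamental group, and its finite coverings are enlargeable.

\subsection{$\mu$-bubble reduction}

For a Riemannian manifold $M$ without boundary and $u\in C^\infty(M)$, put
\[
Sc_u(M)=Sc(M)-2\Delta u-|\nabla u|^2 .
\]
We write $Sc^*(M)\ge\sigma$ if $Sc_u(M)\ge\sigma$ for some $u$. This property passes to coverings. If $M$ is closed and $\varphi=e^{u/2}\psi$, integration by parts gives
\begin{equation}\label{eq:spec}
\int_M 4|\nabla\varphi|^2+Sc(M)\varphi^2=\int_M\big(4|\nabla\psi|^2+Sc_u(M)\psi^2\big)e^u .
\end{equation}
So a closed $M$ has $Sc^*(M)\ge\sigma$ if and only if $-4\Delta+Sc(M)\ge\sigma$ as an operator. For the ``if'' direction, take $e^{u/2}$ to be a first eigenfunction on each component.

We use the standard existence theorem for $\mu$-bubbles (\cite[Proposition 12]{CL24}; see also \cite[Proposition 2.1]{Zhu21}). Let $V$ be a compact connected Riemannian manifold of dimension at most $7$, whose boundary components are divided into two non-empty sets $\partial_-V$ and $\partial_+V$. Let $u\in C^\infty(V)$, and let $\Omega_0$ be a collar of $\partial_-V$. Let $h$ be smooth in the interior, with $h\to+\infty$ at $\partial_-V$ and $h\to-\infty$ at $\partial_+V$. Then, among sets of finite perimeter which agree with $\Omega_0$ near $\partial V$, the functional
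\[
\mathcal A(\Omega)=\int_{\partial\Omega\setminus\partial V}e^u-\int_V(\chi_\Omega-\chi_{\Omega_0})\,h\,e^u
\]
has a minimizer with smooth boundary. This gives the following form of Gromov's separation theorem.

\begin{lemma}\label{lem:sep}
Let $M$ be oriented, with $2\le\dim M\le7$ and $Sc^*(M)\ge\sigma$. Let $t:M\to\R$ be $\epsilon$-Lipschitz, with $\{|t|\le2\}$ compact. Then there is an open set $\Omega$ with $\{t\le-2\}\subset\Omega$ and $\overline\Omega\subset\{t<2\}$, bounded by a smooth closed hypersurface $S$, possibly empty, such that
\[
Sc^*(S)\ge\sigma-16\epsilon^2 .
\]
\end{lemma}

\begin{proof}
Fix $u$ with $Sc_u(M)\ge\sigma$. Choose a smooth function $s$ with $|s-t|<1/4$ and $|\nabla s|\le2\epsilon$, having $\pm\pi/2$ as regular values. In the interior of $V=\{|s|\le\pi/2\}$ put $h=-4\epsilon\tan s$, so that
\[
h^2-2|\nabla h|\ge-16\epsilon^2 .
\]
Let $\Omega$ be the union of $\{s\le-\pi/2\}$, the components of $V$ which miss $\{s=\pi/2\}$, and a minimizer of $\mathcal A$ in each component which meets both levels $\{s=\pm\pi/2\}$.

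Let $\nu$, $A$, $H$ be the outer normal, second fundamental form and mean curvature of $S=\partial\Omega$. The first and second variations give $H+u_\nu=h$ and
\[
\int_S\big(|\nabla\psi|^2-W\psi^2\big)e^u\ge0,\qquad W=|A|^2+\Ric(\nu,\nu)-\nabla^2u(\nu,\nu)+h_\nu ,
\]
for all $\psi\in C^\infty(S)$. By the Gauss equation and the identity $\Delta_Mu=\Delta_Su+Hu_\nu+\nabla^2u(\nu,\nu)$,
\[
2W=Sc_u(M)-Sc_u(S)+|A|^2+(H+u_\nu)^2+2h_\nu\ \ge\ \sigma-16\epsilon^2-Sc_u(S).
\]
Hence $\int_S(2|\nabla\psi|^2+Sc_u(S)\psi^2)e^u\ge(\sigma-16\epsilon^2)\int_S\psi^2e^u$. Now apply \eqref{eq:spec}.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $M$ be oriented, with $n<\dim M\le7$ and $Sc^*(M)\ge\sigma$. Let $F:M\to S^n$ be smooth and constant outside a compact set, with $|dF|\le\epsilon$. Then a generic fiber of $F$ is homologous to a closed oriented submanifold $\Gamma$ with $Sc^*(\Gamma)\ge\sigma-4^{n+4}\epsilon^2$.
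\end{lemma}

\begin{proof}
Choose coordinates $x_0,\dots,x_n$ on $\R^{n+1}\supset S^n$ so that $x_0\circ F=1$ outside a compact set. Lemma \ref{lem:sep} with $t=4x_0\circ F$ gives a closed hypersurface $M_1=\partial\Omega$ with $Sc^*(M_1)\ge\sigma-4^4\epsilon^2$, on which $|x_0\circ F|<1/2$. Projecting along meridians to the equator, we obtain $F_1:M_1\to S^{n-1}$ with $|dF_1|\le2\epsilon$.

Let $\alpha$ be a generic closed arc of a meridian which crosses $\{|x_0|\le1/2\}$ and avoids the poles. Then $F^{-1}(\alpha)\cap\overline\Omega$ is a compact oriented cobordism from a fiber of $F$ to a fiber of $F_1$.

After $n$ such steps we reach a map $M_n\to S^0$. Its fiber $\Gamma$ is a union of components of $M_n$. The total loss in $Sc^*$ is at most $4^4\epsilon^2(1+4+\dots+4^{n-1})$.
\end{proof}

\subsection{Filling in the Rips complex}

Let $M$ be a complete connected Riemannian manifold. Let $R_j(\hat M)$ be the rational vector space with basis $\hat M^{j+1}$, with the boundary operator
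\[
\partial(x_0,\dots,x_j)=\sum_i(-1)^i(x_0,\dots,x_{i-1},x_{i+1},\dots,x_j).
\]
This is a free resolution of $\Q$ over $\Q[\pi_1M]$. Its quotient by $\pi_1(M)$, denoted $R_*(M)$, therefore computes the homology and cohomology of the group $\pi_1(M)$. The tuples of diameter at most $D$ span subcomplexes $R^D_*(\hat M)$ and $R_*^D(M)$.

Call a singular simplex in $M$ \emph{small} if its lifts to $\hat M$ have diameter at most $1$. Small simplices compute singular homology, and all singular chains below are made of them. Sending a simplex to the vertices of a lift defines a chain map $v$ into $R^1_*(M)$. A $1$-Lipschitz map $M\to M'$ lifts to the universal coverings, so it induces chain maps $R^D_*(M)\to R^D_*(M')$ which commute with $v$.

\begin{proposition}\label{prop:fill}
Let $\Gamma$ be a closed connected oriented manifold of dimension $2$ or $3$ with $Sc^*(\Gamma)\ge2$, and let $a$ be a fundamental cycle of $\Gamma$. Then $v(a)$ is a boundary in $R^{100}_*(\Gamma)$.
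\end{proposition}

\begin{proof}
\emph{Step 1. A closed connected oriented surface $S$ with $Sc^*(S)\ge1$ is a sphere of diameter at most $16$.}

Taking $\varphi=1$ in \eqref{eq:spec} gives $\int_S Sc>0$, so $S$ is a sphere. Suppose $d(x,y)>16$, and apply Lemma \ref{lem:sep} to $t=4d(x,\cdot)/d(x,y)-2$. We obtain a non-empty closed curve on which $Sc^*$ has a positive lower bound. This contradicts \eqref{eq:spec} with $\varphi=1$.

In particular, if $\dim\Gamma=2$ then $R_*^{100}(\Gamma)=R_*(\hat\Gamma)$ is acyclic, and we are done. From now on let $\dim\Gamma=3$.

\smallskip
\emph{Step 2. If $p$ lies on a minimizing geodesic $[x,y]$ in $\hat\Gamma$, then every path from $x$ to $y$ passes within distance $24$ of $p$.} (This is the bottleneck property of \cite{Man05}.)

We may assume $d(p,x),d(p,y)>8$. Apply Lemma \ref{lem:sep} to $t=(d(x,\cdot)-d(x,p))/4$. It gives a closed surface in $\{|t|<2\}$ which separates $x$ from $y$ and has $Sc^*\ge1$. A given path from $x$ to $y$ has odd intersection number with some component $S$. Since $\hat\Gamma$ is simply connected, every path from $x$ to $y$ meets this $S$. The geodesic $[x,y]$ meets it within distance $8$ of $p$, and $\diam S\le16$ by Step 1.

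\smallskip
\emph{Step 3. The complex $R^{100}_*(\hat\Gamma)$ is acyclic.} (This is Rips's argument; see \cite[III.$\Gamma$.3]{BH99}.)

Fix $o\in\hat\Gamma$. Given a reduced cycle, let $x$ be a vertex of it farthest from $o$. If $d(o,x)\le50$, the cycle bounds its cone from $o$. Otherwise take $p\in[o,x]$ with $d(p,x)=50$. Let $y$ be any vertex of the cycle with $d(x,y)\le100$. By Step 2 there is a point $q\in[o,y]\cup[y,x]$ with $d(p,q)\le24$, and
\begin{align*}
d(q,y)&=d(x,y)-d(x,q)\le100-26=74 &&\text{if }q\in[y,x],\\
d(q,y)&=d(o,y)-d(o,q)\le d(o,x)-d(o,p)+24=74 &&\text{if }q\in[o,y].
\end{align*}
Thus $d(p,y)\le100$. So adding $p$ to a tuple of the cycle which contains $x$ keeps its diameter at most $100$, and replacing $x$ by $p$ gives a homologous cycle. This lowers the sum of the distances from $o$ to the vertices by at least $50$, so the process ends.

\smallskip
\emph{Step 4. Conclusion.} By Step 3, $R_*^{100}(\hat\Gamma)$ is also a free resolution of $\Q$. Hence
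\[
H_3\big(R^{100}_*(\Gamma)\big)=H_3(\pi_1\Gamma;\Q).
\]
The conformal Laplacian $-8\Delta+Sc$ of $\Gamma$ is positive by \eqref{eq:spec}, so $\Gamma$ has a PSC metric. A closed oriented PSC $3$-manifold has no aspherical prime factor \cite[Theorem 8.1]{GL83}. Therefore $\pi_1\Gamma$ is a free product of finite groups and infinite cyclic groups, and $H_3(\pi_1\Gamma;\Q)=0$.
\end{proof}

\section{Topological setting for relative aspherical pairs}\label{sec:top}

Let $Y$ be weakly aspherical relative to $X$. Then $\pi_1(X)$ is a subgroup of $G=\pi_1(Y)$. To dispose of orientations, let $\Lambda$ be the intersection of all subgroups of index at most $2$ in $\pi_1(X)$. It has finite index in $\pi_1(X)$, and it is normal in $G$ if $\pi_1(X)$ is.

The covering $\tilde Y=\Lambda\backslash\hat Y$ contains a finite covering $X_0$ of $X$ with fundamental group $\Lambda$. Both $\tilde Y$ and $X_0$ are orientable, and we orient them. The pair $(\tilde Y,X_0)$ is $k$-connected. If $Y$ is aspherical relative to $X$, then $X_0\hookrightarrow\tilde Y$ is a homotopy equivalence, by Whitehead's theorem.

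Triangulate $Y$. A $G$-equivariant simplicial cochain on $\hat Y$ with values in $\Q[G/\Lambda]$ is determined by its coefficient at the trivial coset. This coefficient can be any finitely supported cochain on $\tilde Y$. Thus
\begin{equation}\label{eq:Hc}
H^*(Y;\Q[G/\Lambda])=H^*_c(\tilde Y).
\end{equation}
Let $\tau\in H^k_c(\tilde Y)$ be the Thom class of $X_0$, that is, its Poincar\'e dual. Let
\[
e:H^k(G;\Q[G/\Lambda])\longrightarrow H^k(\Lambda;\Q)
\]
be restriction to $\Lambda$ followed by taking the coefficient of the trivial coset.

\begin{definition}
The pair $(Y,X)$ satisfies the \emph{linking condition} if, under \eqref{eq:Hc}, $\tau$ is the pullback to $Y$ of a class $\theta\in H^k(G;\Q[G/\Lambda])$ with $e(\theta)=0$.
\end{definition}

\begin{lemma}\label{lem:normal}
If $Y$ is aspherical relative to $X$ and $\pi_1(X)$ is normal in $G$, then the linking condition holds.
\end{lemma}

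\begin{proof}
The argument is familiar from fibrations of Poincar\'e complexes; compare \cite{Got79}. Put $\bar G=G/\Lambda$. Each $H^q(\tilde Y)=H^q(X_0)$ has finite dimension $b_q$. So $H^q(\tilde Y;\Q\bar G)=H^q(\tilde Y)\otimes\Q\bar G$ is a free $\Q\bar G$-module of rank $b_q$. By \eqref{eq:Hc} and Poincar\'e duality, the Cartan--Leray spectral sequence of $\tilde Y\to Y$ reads
\[
E_2^{p,q}=H^p(\bar G;\Q\bar G)^{\oplus b_q}\ \Longrightarrow\ H_c^{p+q}(\tilde Y)=H_{n+k-p-q}(X_0).
\]
Let $p$ be the least degree with $H^p(\bar G;\Q\bar G)\ne0$. Then the limit vanishes in degrees below $p$, and the pullback $H^p(\bar G;\Q\bar G)\to H^p_c(\tilde Y)$ is an isomorphism. The first non-zero degree of the limit is $k$, so $p=k$. Hence $\tau$ comes from a class on $\bar G$. The pullback $\theta$ of this class to $G$ restricts to zero on $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:pi2}
If $Y$ is weakly aspherical relative to $X$, $\pi_1(X)$ is infinite and $\pi_2(X)=0$, then the linking condition holds.
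\end{lemma}

\begin{proof}
If $k=4$, then $\hat X$ is an open $2$-connected manifold of dimension at most $3$, hence contractible. So for both values of $k$ the space $\hat X$ is $(k-1)$-connected, and therefore so is $\hat Y$. The Cartan--Leray spectral sequence then shows that $H^k(\Lambda;\Q)\to H^k(\tilde Y)$ is injective, and that
\[
H^k(G;\Q[G/\Lambda])\longrightarrow H^k(Y;\Q[G/\Lambda])\longrightarrow\Hom_G\big(H_k(\hat Y),\Q[G/\Lambda]\big)
\]
is exact.

Let $\bar\tau\in H^k(\tilde Y)$ be the image of $\tau$. Its restriction to $X_0$ is the rational Euler class of the normal bundle. This is zero, because either $k=3$ is odd or $k=4>n$. Since $(\tilde Y,X_0)$ is $k$-connected, $\bar\tau=0$.

Consider the $G$-homomorphism $H_k(\hat Y)\to\Q[G/\Lambda]$ defined by $\tau$. Its coefficient at the trivial coset is the pullback of $\bar\tau$, which is zero. By equivariance all its coefficients vanish. So $\tau$ comes from a class $\theta$. Finally $e(\theta)$ maps to $\bar\tau=0$ in $H^k(\tilde Y)$, so $e(\theta)=0$.
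\end{proof}

\section{Linking number and proof of Theorem \ref{thm1}}

\subsection{The linking number at infinity}

In \cite{He24} the linking number with $X$ is extended to a homomorphism $\zeta$ on the $(k-1)$-dimensional homology of the complement of $X$, taken in the covering with fundamental group $\pi_1(X)$. Thus $\zeta(\partial\Sigma)=\Sigma\cdot X$. Theorem 4.4 there asserts that the diameter of a cycle with $\zeta\ne0$ tends to infinity with its distance from $X$. In the following example no extension $\zeta$ has this property.

\begin{example}\label{ex}
Let $S$ be a closed oriented surface of genus at least $2$, and let $\Delta\subset S\times S$ be the diagonal. Put
\[
Y=S\times S\times S^1,\qquad X=\Delta\times\{0\},
\]
with a product metric. Then $k=3$, $X$ is enlargeable, its normal bundle $TS\oplus\R$ is trivial, and $Y$ is aspherical relative to $X$.

The covering with group $\pi_1(X)$ is $E\times\R$, where $E\supset\Delta$ covers $S\times S$. The cycles $a_{\pm T}=\Delta\times\{\pm T\}$ lie at distance $T$ from $X$, and their diameter does not depend on $T$. However,
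\[
\zeta(a_T)-\zeta(a_{-T})=\pm(\Delta\times[-T,T])\cdot X=\pm\Delta\cdot\Delta=\pm\chi(S)\ne0 .
\]
So for every $T>0$ one of the two has $\zeta\neq0$.
\end{example}

Bounded diameter is therefore the wrong notion of smallness. We use instead the property of bounding in a Rips complex, which the $\pi_1$-injective surfaces $a_{\pm T}$ do not have. We keep the notation of Section \ref{sec:top}, and lift a Riemannian metric from $Y$ to its coverings.

\begin{proposition}\label{prop:link}
Assume the linking condition. Then there are a compact set $K\subset\tilde Y$ containing $X_0$ and a homomorphism $\ell:H_{k-1}(\tilde Y\setminus K)\to\Q$ such that:
\begin{enumerate}
\item $\ell[\partial\Sigma]=\Sigma\cdot X_0$ for every $k$-chain $\Sigma$ in $\tilde Y$ with boundary outside $K$;
\item $\ell(\iota_*[\Gamma])=0$ for every closed oriented $\Gamma^{k-1}$ with $Sc^*(\Gamma)\ge2$ and every $1$-Lipschitz map $\iota:\Gamma\to\tilde Y\setminus K$.
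\end{enumerate}
\end{proposition}

\begin{proof}
Represent $\theta$ by a $G$-equivariant cocycle $\Theta:G^{k+1}\to\Q[G/\Lambda]$. Choose a bounded set $U\subset\hat Y$ which meets each $G$-orbit exactly once, and define $\gamma:\hat Y\to G$ by $y\in\gamma(y)U$. Put
\[
c(y_0,\dots,y_k)=\text{the coefficient of the trivial coset in }\Theta\big(\gamma(y_0),\dots,\gamma(y_k)\big).
\]
This function is $\Lambda$-invariant, and it is a cocycle on $R_*(\tilde Y)$ representing $e(\theta)=0$. Hence $c=\eta\circ\partial$ for some linear map $\eta:R_{k-1}(\tilde Y)\to\Q$.

Suppose that $(y_0,\dots,y_k)$ has diameter at most $100$, and let $g=\gamma(y_0)$. Then the tuple $w=(g^{-1}\gamma(y_i))_i$ belongs to a fixed finite subset of $G^{k+1}$. The number $c(y_0,\dots,y_k)$ is the coefficient of $g^{-1}\Lambda$ in $\Theta(w)$, so it vanishes unless $\Lambda g$ is one of finitely many cosets. Consequently there is a compact set $K\supset X_0$ such that
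\begin{equation}\label{eq:supp}
c=0\ \text{ on tuples of diameter at most $100$ lying over }\tilde Y\setminus K .
\end{equation}

In particular $c\circ v$ defines a class in $H^k(\tilde Y,\tilde Y\setminus K)$. On the lift of a fine triangulation of $Y$, the cochain $c\circ v$ represents the pullback of $\theta$ under \eqref{eq:Hc}. So the image of this class in $H^k_c(\tilde Y)$ is $\tau$. After enlarging $K$, the class itself is the Thom class of $X_0$.

For a cycle $a$ in $\tilde Y\setminus K$ define $\ell[a]=\eta(v(a))$. For any $k$-chain $\Sigma$ we have $\eta(v(\partial\Sigma))=c(v(\Sigma))$. By \eqref{eq:supp} this shows that $\ell$ is well defined, and it also proves (1).

For (2) we may assume that $\Gamma$ is connected. Let $a$ be a fundamental cycle. By Proposition \ref{prop:fill}, $v(a)=\partial b$ with $b\in R_k^{100}(\Gamma)$. Then
\[
\ell(\iota_*[\Gamma])=\eta(\partial\,\iota_*b)=c(\iota_*b)=0
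\]
by \eqref{eq:supp}.
\end{proof}

\subsection{Reduction to the linking condition}

\begin{theorem}\label{thm:criterion}
Let $Y$ be weakly aspherical relative to $X$, and assume the linking condition. Suppose that there is a map $r:\tilde Y\to Z$ to a closed oriented enlargeable $n$-manifold with $\deg(r|_{X_0})\ne0$. Then $Y$ has no PSC metric.
\end{theorem}

\begin{proof}
Suppose otherwise, and scale the metric so that $Sc(Y)\ge4$. We may assume that $r$ is smooth. Take $K$ and $\ell$ from Proposition \ref{prop:link}. Lemma \ref{lem:sep} with $t=d(K,\cdot)/4-2$ gives a bounded open set $\Omega\supset K$ whose boundary $M$ satisfies $Sc^*(M)\ge3$.

For generic $z\in Z$, the set $\Sigma=r^{-1}(z)\cap\overline\Omega$ is a compact oriented $k$-manifold. Its boundary is a regular fiber of $r|_M$, and
\begin{equation}\label{eq:nonzero}
\ell[\partial\Sigma]=\Sigma\cdot X_0=\pm\deg(r|_{X_0})\ne0 .
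\end{equation}

Since $M$ is compact, $|d(r|_M)|\le L$ for some $L$. Choose $\epsilon>0$ with $4^{n+4}(L\epsilon)^2\le1$. By enlargeability there are a covering $Z'\to Z$ and an $\epsilon$-Lipschitz map $f:Z'\to S^n$ of non-zero degree which is constant outside a compact set. Let $\iota:M'\to M$ be the pullback of this covering by $r|_M$, and let $r':M'\to Z'$ be the induced map. As $r'$ is proper, $F=f\circ r'$ is constant outside a compact set. Also $|dF|\le L\epsilon$.

A generic fiber of $F$ consists of fibers of $r'$, whose signed number is $\deg f$. The map $\iota$ carries each of them diffeomorphically onto a regular fiber of $r|_M$. So Lemma \ref{lem:descent} gives a closed oriented $\Gamma^{k-1}\subset M'$ with
\[
Sc^*(\Gamma)\ge2,\qquad \iota_*[\Gamma]=\pm(\deg f)\,[\partial\Sigma]\ \text{ in }H_{k-1}(M).
\]
By \eqref{eq:nonzero}, $\ell(\iota_*[\Gamma])\ne0$. This contradicts Proposition \ref{prop:link}(2).
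\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In case (a), first replace $Y$ by the finite covering corresponding to the normalizer of $\pi_1(X)$; the submanifold $X$ lifts to it. The linking condition then holds by Lemma \ref{lem:normal}. In case (b) it holds by Lemma \ref{lem:pi2}. Apply Theorem \ref{thm:criterion} with $Z=X_0$, taking for $r$ a homotopy inverse of the inclusion $X_0\hookrightarrow\tilde Y$.
\end{proof}

Hypotheses (a) and (b) were used only to verify the linking condition. Statement \ref{st:He} would follow in full if that condition held for all the pairs it concerns. We do not know whether it does.

\section{The weakly relative aspherical case}

\begin{proof}[Proof of Theorem \ref{thm2}]
Composing the given map with $X_0\to X$, we get a map $\phi:X_0\to Z$ of non-zero degree, with $Z$ aspherical and enlargeable. Its image on fundamental groups has finite index, so $\pi_1(X)$ is infinite. Lemma \ref{lem:pi2} gives the linking condition.

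Since $Z$ is aspherical and $\pi_1(\tilde Y)=\pi_1(X_0)$, the homomorphism $\phi_*$ is induced by a map $r:\tilde Y\to Z$, and $r|_{X_0}$ is homotopic to $\phi$. Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
The homotopy sequence of the pair shows that $Y$ is weakly aspherical relative to $X$. The proof of Theorem \ref{thm2} applies with $Z=X_0$ and $\phi=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $F$ be the fiber and $B$ the base. Then $\pi_i(Y,F)=\pi_i(B)=0$ for $i\ge2$, and $\pi_1(F)$ is normal in $\pi_1(Y)$. If $\dim B\le4$, apply Theorem \ref{thm1}(a) with $X=F$.

If $\dim B=5$, then $\dim F\le2$, so $F$ and $Y$ are aspherical. As in \cite{He24}, let $X$ be the restriction of the bundle to a non-contractible embedded circle. Since $\pi_1(B)$ is torsion free, $X$ is $\pi_1$-injective. It is aspherical of codimension $4$, so by Corollary \ref{cor1} it suffices to see that it is enlargeable.

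The infinite cyclic covering of $X$ is diffeomorphic to $F\times\R$. The projection to $\R$ is Lipschitz, and the projection to $F$ is Lipschitz on each slab $F\times[-T,T]$. First choose $T$ large, and wrap $[-T,T]$ once around $S^1$. Then choose a sufficiently contracting map of non-zero degree from a covering of $F$ to $S^{\dim F}$, constant outside a compact set. The smash product of the two maps has non-zero degree, is constant outside a compact set, and has arbitrarily small Lipschitz constant.
\end{proof}

\end{document}
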